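\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\SG}{\mathfrak{S}}
\newcommand{\Int}{\mathrm{Int}}
\newcommand{\DesL}{\mathrm{Des}_L}
\newcommand{\SGL}[1]{\Sigma_L(#1)}
\newcommand{\Deq}{\overset{D}{\simeq}}
\newcommand{\set}{\mathrm{set}}
\newcommand{\ST}{\mathsf{ST}}
\newcommand{\rmc}{\mathrm{c}}
\newcommand{\sfc}{\mathsf{c}}
\newcommand{\sfr}{\mathsf{r}}
\newcommand{\wTL}{\mathrm{w}_{\mathrm{TL}}}
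\newcommand{\wLT}{\mathrm{w}_{\mathrm{LT}}}
\newcommand{\ble}{\boldsymbol{\leq}}

\title[Equivalence classes of weak Bruhat intervals via labelings]
{Equivalence classes of weak Bruhat intervals via labelings of a fixed poset}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Two left weak Bruhat intervals in the symmetric group $\SG_n$ are called equivalent if some poset isomorphism between them preserves left descent sets.
Choi--Nam--Oh (2024) characterized this relation by local label changes and found the minimal and maximal elements in the class of a lower or upper descent interval.
When the associated diagram has no strictly upper-right pair, they also identified the class with a poset of standard tableaux.

We give a short, self-contained proof of these three theorems.
We first show that the class of an arbitrary interval corresponds to the labelings of one fixed poset that order each incomparable pair and each covering pair in a prescribed way.
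A greedy rule then produces the minimal and maximal elements of every class.
The theorems on lower and upper descent intervals follow by reading these two statements on a diagram, and the tableau description extends to all diagrams.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Int(n)$ be the set of nonempty left weak Bruhat intervals in $\SG_n$.
For $I,J\in\Int(n)$, write $I\Deq J$ if there is a poset isomorphism $I\to J$ that preserves left descent sets.
The interest in this relation comes from the $0$-Hecke algebra.
Jung--Kim--Lee--Oh \cite{JKLO} attached a $0$-Hecke module $\mathsf{B}(I)$ to each interval $I$.
Liao--Yang--Yu \cite{LYY}, confirming a conjecture of Kim--Lee--Oh \cite{KLO}, proved that $\mathsf{B}(I)\cong\mathsf{B}(J)$ exactly when $I\Deq J$.

An equivalence class $C$ is ordered by declaring $[\sigma,\rho]_L\preceq[\sigma',\rho']_L$ when $\sigma\preceq_R\sigma'$.
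By \cite[Theorem 4.6]{KLO}, the bottom elements of the intervals in $C$ form a right weak Bruhat interval.
In particular, $C$ has a least element $\min C$ and a greatest element $\max C$.
Choi--Nam--Oh \cite{CNO} studied the classes of the \emph{lower descent intervals} $[w_0(S),\rho]_L$ and the \emph{upper descent intervals} $[\sigma,w_1(S)]_L$.
Their main theorem describes $\min C$ and $\max C$ by explicit fillings of a diagram \cite[Theorem 4.12]{CNO}.
Under a condition on the diagram, they go on to identify $(C,\preceq)$ with a poset of standard tableaux \cite[Theorem 4.16]{CNO}.
Both results are based on their characterization of $\Deq$ by successive exchanges of consecutive labels \cite[Theorem 3.8]{CNO}.

The proofs in \cite{CNO} move through a class one exchange at a time.
They rely on the interval theorem of Kim--Lee--Oh, on the theory of regular posets of Bj\"orner--Wachs \cite{BW}, and on a diagram construction of Choi--Kim--Oh \cite{CKO}.
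They also require a case analysis of regularity under exchanges and, for the tableau description, an auxiliary $0$-Hecke action whose braid relations are checked case by case.

The purpose of this paper is to prove all three theorems directly from the description of the weak order by inversion sets.
We determine the whole class at once, using the following observation.
A descent compares two elements that are consecutive in a linear extension, and two elements of a poset can be made consecutive precisely when nothing lies between them.
A relabeling therefore preserves all descents precisely when it preserves the relative order of these pairs.

In Section~\ref{sec:prelim}, we fix notation and prove three elementary lemmas, all of which are known.

In Section~\ref{sec:general}, we turn the observation above into a description of every class (Theorem~\ref{thm:class}).
The characterization by exchanges follows (Corollary~\ref{cor:moves}).
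We then obtain $\min C$ and $\max C$ from a greedy rule (Theorem~\ref{thm:greedy}), which also reproves the interval theorem.
The closest earlier results to Theorem~\ref{thm:class} are \cite[Theorem 3.8]{CNO}, of which it is a global form, and \cite[Theorem 4.7]{KLO}, which treats regular Schur labeled skew shape posets.
The greedy rule is modeled on the procedure for diagrams in \cite[Section 4.2]{CNO}.

In Section~\ref{sec:descent}, we specialize to diagrams and deduce the two theorems on lower and upper descent intervals (Theorems~\ref{thm:main} and~\ref{thm:free}).
Along the way, we obtain a tableau description that needs no condition on the diagram (Proposition~\ref{prop:diagram}).
The diagrams, their fillings, and the use of $w_0$ to pass from lower to upper descent intervals are taken from \cite{CKO,CNO}.

\section{Preliminaries}\label{sec:prelim}

We fix a positive integer $n$ and write $[n]:=\{1,\dots,n\}$.
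Maps are composed from right to left.

\subsection{The weak Bruhat orders}\label{subsec:weak}

Let $s_i:=(i,i+1)$, and let $w_0$ be the permutation $i\mapsto n+1-i$.
An \emph{inversion} of $\gamma\in\SG_n$ is a pair $i<j$ with $\gamma(i)>\gamma(j)$.
The \emph{left descent set} of $\gamma$ is
\[
\DesL(\gamma):=\{i\in[n-1]\mid\gamma^{-1}(i)>\gamma^{-1}(i+1)\}.
\]
The following textbook facts (see \cite[Chapter 3]{BB}) are the only results that we use without proof.
\begin{itemize}
\item We have $\sigma\preceq_L\rho$ if and only if every inversion of $\sigma$ is an inversion of $\rho$. We have $\sigma\preceq_R\rho$ if and only if $\sigma^{-1}\preceq_L\rho^{-1}$.
\item The elements covering $\gamma$ under $\preceq_L$ are the $s_i\gamma$ with $i\notin\DesL(\gamma)$.
\item The map $\gamma\mapsto w_0\gamma$ reverses both orders, and $i\in\DesL(w_0\gamma)$ if and only if $n-i\notin\DesL(\gamma)$.
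\end{itemize}

For $S\subseteq[n-1]$, put $S^\rmc:=[n-1]\setminus S$.
Cut the sequence $1,\dots,n$ into blocks after each element of $S^\rmc$.
Then $w_0(S)$ is the permutation that reverses every block, and $w_1(S):=w_0\,w_0(S^\rmc)$.
For a composition $\alpha$ of $n$, let $\set(\alpha)\subseteq[n-1]$ be the set of its proper partial sums.

\begin{lemma}[{cf. \cite[Proposition 4.1]{KLO}, \cite[Section 3]{LYY}}]\label{lem:translation}
Let $I,J\in\Int(n)$.
Every descent-preserving poset isomorphism $f:I\to J$ is right multiplication by a fixed permutation.
\end{lemma}

\begin{proof}
Let $i\notin\DesL(\gamma)$.
In passing from the word $\gamma^{-1}$ to the word $(s_i\gamma)^{-1}$, the $i$th letter increases and the $(i+1)$st letter decreases.
No descent is created at $i\pm1$, so $\DesL(s_i\gamma)\setminus\DesL(\gamma)=\{i\}$.
Since $f$ preserves covers and descent sets, it follows that $f(s_i\gamma)=s_if(\gamma)$ whenever $s_i\gamma$ covers $\gamma$ in $I$.
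The Hasse diagram of $I$ is connected, and hence $\gamma^{-1}f(\gamma)$ is constant on $I$.
\end{proof}

\subsection{Labelings and linear extensions}

Let $X$ be a set with $n$ elements.
A \emph{labeling} is a bijection $X\to[n]$.
Two labelings \emph{agree} on a two-element subset of $X$ if they put its elements in the same order.
Let $\Delta(F,G)$ be the set of two-element subsets on which $F$ and $G$ disagree.
For labelings $F,T,U$, the inversions of $TF^{-1}\in\SG_n$ are the images under $F$ of the pairs in $\Delta(F,T)$.
Writing $\triangle$ for symmetric difference, we thus have
\begin{gather}
\Delta(F,U)=\Delta(F,T)\mathbin{\triangle}\Delta(T,U),\label{eq:sym}\\
TF^{-1}\preceq_L UF^{-1}\iff\Delta(F,T)\subseteq\Delta(F,U),\label{eq:order}\\
i\in\DesL(TF^{-1})\iff\{T^{-1}(i),T^{-1}(i+1)\}\in\Delta(F,T).\label{eq:des}
\end{gather}

Let $P$ be a poset on $X$, and let $L(P)$ be the set of its \emph{linear extensions}, that is, its order-preserving labelings.
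When $X=[n]$, this is a subset of $\SG_n$, denoted by $\SGL{P}$.
A labeling $F$ carries $P$ to a poset $P_F$ on $[n]$, and
\[
\SGL{P_F}=\{TF^{-1}\mid T\in L(P)\}.
\]
We call two distinct elements of $P$ \emph{close} if no element lies strictly between them.
In other words, they are incomparable or one covers the other.
The next lemma is folklore.

\begin{lemma}\label{lem:close}
Two elements of $P$ receive consecutive labels in some linear extension if and only if they are close.
\end{lemma}

\begin{proof}
An element between $x$ and $y$ always receives a label between theirs.
Conversely, let $x$ and $y$ be close, named so that $y\not\prec_P x$.
Let $Z$ be the set of elements other than $x,y$ that lie below $x$ or below $y$.
Then $Z$, $Z\cup\{x\}$ and $Z\cup\{x,y\}$ are order ideals.
Hence some linear extension lists $Z$ first, then $x$, then $y$.
\end{proof}

From now on, $P$ is the poset determined by two labelings $A$ and $B$ through
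\begin{equation}\label{eq:P}
x\preceq_P y\iff A(x)\le A(y)\ \text{ and }\ B(x)\le B(y).
\end{equation}
Thus $\Delta(A,B)$ is the set of incomparable pairs, and $T\in L(P)$ if and only if $\Delta(A,T)\subseteq\Delta(A,B)$.

\begin{lemma}[{cf. \cite[Theorem 6.8]{BW}}]\label{lem:interval}
A labeling $F$ satisfies $AF^{-1}\preceq_L BF^{-1}$ if and only if it agrees with $A$ on all incomparable pairs.
In this case $\SGL{P_F}=[AF^{-1},BF^{-1}]_L$, and for $T,U\in L(P)$,
\begin{equation}\label{eq:intrinsic}
TF^{-1}\preceq_L UF^{-1}\iff\Delta(A,T)\subseteq\Delta(A,U).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:sym} and \eqref{eq:order}, we have $AF^{-1}\preceq_L TF^{-1}$ if and only if $\Delta(A,T)$ is disjoint from $\Delta(F,A)$.
The case $T=B$ is the first assertion.
When this disjointness holds, $\Delta(F,T)=\Delta(F,A)\sqcup\Delta(A,T)$.
So \eqref{eq:intrinsic} is valid for any two labelings $T,U$ with the disjointness property.
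If $B$ has the property, then so does every $T\in L(P)$, and taking $U=B$ in \eqref{eq:intrinsic} identifies the interval.
\end{proof}

Every $I=[\sigma,\rho]_L\in\Int(n)$ arises in this way: take $X=[n]$, $A=\sigma$, $B=\rho$ and $F=\mathrm{id}$.
We denote the resulting poset by $P_I$.
A poset is determined by its linear extensions, so $P_I$ is the only poset on $[n]$ with $\SGL{P_I}=I$.

\section{The equivalence classes in \texorpdfstring{$\Int(n)$}{Int(n)} and their description by labelings}\label{sec:general}

In this section, $P$ is given by \eqref{eq:P}, and $F$ is a labeling that agrees with $A$ on all incomparable pairs.
We put $I:=\SGL{P_F}$ and let $C$ be the class of $I$.
As noted above, this covers every interval.

\subsection{Admissible labelings}

\begin{definition}
Write $x\to y$ if $x$ and $y$ are close and $F(x)<F(y)$.
A labeling $G$ is \emph{admissible} if $G(x)<G(y)$ whenever $x\to y$, that is, if $G$ agrees with $F$ on all close pairs.
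\end{definition}

\begin{theorem}\label{thm:class}
The map $G\mapsto\SGL{P_G}=[AG^{-1},BG^{-1}]_L$ is a bijection from the set of admissible labelings onto $C$.
For admissible $G$ and $H$,
\begin{equation}\label{eq:classorder}
\SGL{P_G}\preceq\SGL{P_H}\iff GA^{-1}\preceq_L HA^{-1}\iff\Delta(A,G)\subseteq\Delta(A,H).
\end{equation}
\end{theorem}

\begin{proof}
For an arbitrary labeling $G$, consider the bijection
\[
f_G:I\to\SGL{P_G},\qquad TF^{-1}\mapsto TG^{-1}\quad(T\in L(P)).
\]
By \eqref{eq:des}, it preserves descent sets if and only if $F$ and $G$ agree on every pair that is consecutive in some $T\in L(P)$.
By Lemma~\ref{lem:close}, this says that $G$ is admissible.

Suppose that $G$ is admissible.
Incomparable pairs are close, so Lemma~\ref{lem:interval} applies to $G$ as well as to $F$.
Hence $\SGL{P_G}=[AG^{-1},BG^{-1}]_L$.
Moreover, $f_G$ is a poset isomorphism, because the right side of \eqref{eq:intrinsic} does not involve $F$.
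Thus $\SGL{P_G}\in C$.

Conversely, let $f:I\to J$ be a descent-preserving poset isomorphism.
By Lemma~\ref{lem:translation}, it is right multiplication by some $\tau$, so $f=f_G$ for $G=\tau^{-1}F$.
Then $G$ is admissible and $J=\SGL{P_G}$.

Finally, the bottom element $AG^{-1}$ determines $G$, and $AG^{-1}\preceq_R AH^{-1}$ means $GA^{-1}\preceq_L HA^{-1}$.
The last equivalence in \eqref{eq:classorder} is \eqref{eq:order}.
\end{proof}

For a poset $Q$ on $[n]$, let $s_i\cdot Q$ be the poset obtained by exchanging the labels $i$ and $i+1$.

\begin{corollary}[{\cite[Theorem 3.8]{CNO}}]\label{cor:moves}
Let $J\in\Int(n)$.
Then $I\Deq J$ if and only if $P_J$ can be reached from $P_I$ by a finite sequence of steps $Q\mapsto s_i\cdot Q$, in each of which $i$ and $i+1$ are comparable in $Q$ and neither covers the other.
\end{corollary}

\begin{proof}
We have $P_I=P_F$ and $s_i\cdot P_G=P_{s_iG}$.
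The labelings $G$ and $s_iG$ disagree only on $e:=\{G^{-1}(i),G^{-1}(i+1)\}$.
So, for admissible $G$, the step $P_G\mapsto s_i\cdot P_G$ is allowed exactly when $s_iG$ is admissible.
By Theorem~\ref{thm:class}, it remains to join any two admissible labelings $G\neq H$ by such steps.
Choose $i\in\DesL(GH^{-1})$.
Then $e\in\Delta(H,G)$ by \eqref{eq:des}, so $e$ is not close.
Hence $s_iG$ is admissible and $|\Delta(H,s_iG)|<|\Delta(H,G)|$.
Induction finishes the proof.
\end{proof}

\begin{corollary}\label{cor:dual}
The map $J\mapsto w_0J$ is an order-reversing bijection from $C$ onto the class of $w_0I$.
\end{corollary}

\begin{proof}
If $f:J\to J'$ is a descent-preserving poset isomorphism, then so is the map $w_0J\to w_0J'$ given by $\gamma\mapsto w_0f(w_0\gamma)$.
Hence the involution $J\mapsto w_0J$ permutes the classes.
For admissible $G$, we have $\Delta(B,G)=\Delta(B,A)\sqcup\Delta(A,G)$.
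Therefore $\SGL{P_G}\preceq\SGL{P_H}$ implies $BG^{-1}\preceq_R BH^{-1}$, and so $w_0BH^{-1}\preceq_R w_0BG^{-1}$.
These are the bottom elements of $w_0\SGL{P_H}$ and $w_0\SGL{P_G}$.
\end{proof}

\subsection{The minimal and maximal elements of an arbitrary class}

A \emph{source} of a subset $R\subseteq X$ is an element $x\in R$ such that no $u\in R$ satisfies $u\to x$.
Every nonempty $R$ has a source, for instance its element with the least value of $F$.
Suppose that we assign the labels $1,\dots,n$ in turn, each to a source of the set of elements not yet labeled.
The result is always admissible.
Let $F^+$ (respectively $F^-$) be the labeling obtained by always choosing the source with the largest (respectively smallest) value of $A$.

\begin{theorem}\label{thm:greedy}
The poset $(C,\preceq)$ has greatest element $\SGL{P_{F^+}}$ and least element $\SGL{P_{F^-}}$.
\end{theorem}

\begin{proof}
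Let $H$ be admissible and let $x\in X$.
By construction, $x$ is the source of $R:=\{y\mid F^+(y)\ge F^+(x)\}$ with the largest value of $A$.
Among all $y\in R$ with $A(y)\ge A(x)$, take the one for which $H(y)$ is least.
We claim that $y=x$.

If not, then $y$ is not a source of $R$, so $u\to y$ for some $u\in R$.
Then $H(u)<H(y)<H(x)$, and the choice of $y$ gives $A(u)<A(x)<A(y)$.
If $x$ were close to some $z\in\{u,y\}$, then $H(z)<H(x)$ would force $z\to x$, although $x$ is a source.
Hence $x$ is comparable to both $u$ and $y$, and so $u\prec_P x\prec_P y$.
This is impossible because $u$ and $y$ are close.

The claim says that whenever $F^+$ and $A$ both put $x$ before another element, so does $H$.
Thus $\Delta(A,H)\subseteq\Delta(A,F^+)$, and the first assertion follows from \eqref{eq:classorder}.

For $F^-$, repeat the argument with every inequality between values of $A$ reversed; the contradiction is then $y\prec_P x\prec_P u$.
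We find that whenever $F^-$ puts $x$ before another element and $A$ does not, $H$ also puts $x$ first.
Thus $\Delta(A,F^-)\subseteq\Delta(A,H)$.
\end{proof}

\begin{remark}
If $\Delta(A,F^-)\subseteq\Delta(A,G)\subseteq\Delta(A,F^+)$, then $G$ agrees with $F^-$ and $F^+$ wherever these two agree, so $G$ is admissible.
Hence the bottom elements of the intervals in $C$ form the interval $[A(F^-)^{-1},A(F^+)^{-1}]_R$.
This recovers \cite[Theorem 4.6]{KLO}.
\end{remark}

\section{The classes of lower and upper descent intervals}\label{sec:descent}

\subsection{Diagrams and their posets}

Let $\mathfrak{D}_n$ be the set of diagrams with $n$ boxes and no empty row or column.
The box $(i,j)$ lies in the $i$th column from the left and the $j$th row from the bottom.
Given distinct boxes $u=(i,j)$ and $v=(i',j')$, we say that $u$ is \emph{weakly upper-left} of $v$ if $i\le i'$ and $j\ge j'$.
We say that $u$ is \emph{strictly lower-left} of $v$ if $i<i'$ and $j<j'$.

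For $D\in\mathfrak{D}_n$, let $\sfc(D)$ list the column sizes from the left, and let $\sfr(D)$ list the row sizes from the top.
Labelings of $D$ are also called \emph{fillings}.
We need the four fillings that number the boxes as follows.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|l}
$F_D^\downarrow$ & columns from left to right, each from top to bottom\\
$T'_D$ & columns from left to right, each from bottom to top\\
$F_D^\rightarrow$ & rows from top to bottom, each from left to right\\
$T_D$ & rows from bottom to top, each from left to right
\end{tabular}
\end{center}
The column and row reading words of a filling $T$ of $D$ are the permutations $\wTL(T):=T(F_D^\downarrow)^{-1}$ and $\wLT(T):=T(F_D^\rightarrow)^{-1}$.

We apply the previous sections with
\[
X=D,\qquad A=T'_D,\qquad B=T_D.
\]
Both $A$ and $B$ extend the componentwise order on $D$.
If two boxes are incomparable in that order, then $A$, $F_D^\downarrow$ and $F_D^\rightarrow$ put the upper-left box first, whereas $B$ puts it last.
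Hence $P$ is the componentwise order, and Lemma~\ref{lem:interval} gives
\begin{equation}\label{eq:canonical}
\begin{aligned}
\SGL{P_{F_D^\downarrow}}&=[w_0(\set(\sfc(D))^\rmc),\ \wTL(T_D)]_L,\\
\SGL{P_{F_D^\rightarrow}}&=[\wLT(T'_D),\ w_1(\set(\sfr(D)))]_L.
\end{aligned}
\end{equation}
Here we used that $A$ is $F_D^\downarrow$ with each column reversed, and that $w_0B$ is $F_D^\rightarrow$ with each row reversed.

Suppose that $w_0(S)\preceq_L\rho$.
Cut $1,\dots,n$ into blocks $K_1,K_2,\dots$ after the elements of $S^\rmc$, and into blocks $Y_1,Y_2,\dots$ after the elements of $\DesL(\rho)$.
As in \cite[Algorithm 4.7]{CNO}, put
\[
D_{S;\rho}:=\{(i,j)\mid\rho(K_i)\cap Y_j\neq\emptyset\}.
\]

\begin{lemma}[{\cite[Proposition 4.9(b)]{CNO}}]\label{lem:realize}
The diagram $D=D_{S;\rho}$ lies in $\mathfrak{D}_n$, and $\SGL{P_{F_D^\downarrow}}=[w_0(S),\rho]_L$.
\end{lemma}

\begin{proof}
Since $w_0(S)\preceq_L\rho$, the permutation $\rho$ decreases on each $K_i$.
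By construction, $\rho^{-1}$ increases on each $Y_j$.
Define a surjection $\beta:[n]\to D$ by $\beta(k)=(i,j)$, where $k\in K_i$ and $\rho(k)\in Y_j$.
If $k<l$ lie in the same $K_i$, then $\rho(k)>\rho(l)$, and these values cannot lie in the same $Y_j$.
So $\beta(k)$ is strictly above $\beta(l)$.
It follows that $D\in\mathfrak{D}_n$, that $\beta=(F_D^\downarrow)^{-1}$, and that $\set(\sfc(D))=S^\rmc$.
Also, $\beta\rho^{-1}$ maps $Y_j$ onto the $j$th row from left to right, so $\wTL(T_D)=T_D\beta=\rho$.
Now apply \eqref{eq:canonical}.
\end{proof}

Suppose that $D$ has $r$ rows and $c$ columns.
The reflection $(i,j)\mapsto(r+1-j,c+1-i)$ carries $D$ to a diagram $D^*$, and it carries a filling $G$ of $D$ to a filling $G^*$ of $D^*$.
It reverses the componentwise order, so
\begin{equation}\label{eq:star}
\SGL{P_{G^*}}=w_0\SGL{P_G}.
\end{equation}
If $\sigma\preceq_L w_1(S)$, then $w_0[\sigma,w_1(S)]_L=[w_0(S^\rmc),w_0\sigma]_L$.
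Since $(F_D^\downarrow)^*=F_{D^*}^\rightarrow$, Lemma~\ref{lem:realize} shows that the diagram $E=D_{\sigma;S}:=(D_{S^\rmc;w_0\sigma})^*$ satisfies
\begin{equation}\label{eq:upper}
\SGL{P_{F_E^\rightarrow}}=[\sigma,w_1(S)]_L.
\end{equation}
In \cite{CNO}, a diagram $D_{\sigma;S}$ satisfying \eqref{eq:upper} is introduced through an algorithm of \cite{CKO}.
We need not compare the two constructions.
The filling in Theorem~\ref{thm:main}(b) is given by the same formula as in \cite{CNO}, and Theorem~\ref{thm:free}(b) is proved for every $E$ that satisfies \eqref{eq:upper}.

\subsection{The minimal and maximal elements and the poset structure}

Fix $D\in\mathfrak{D}_n$.
We take $F=F_D^\downarrow$ and denote the class of $\SGL{P_F}$ by $C_D$.
A \emph{strictly upper-right pair} is a pair $(u,v)$ of boxes such that $u$ is strictly lower-left of $v$ and the rectangle they span contains no other box of $D$.
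Equivalently, $v$ covers $u$ in $P$ and the two boxes share neither a row nor a column.

\begin{lemma}\label{lem:admissible}
A filling $G$ of $D$ is admissible if and only if
\begin{enumerate}[label={\rm(A\arabic*)}]
\item $G(u)<G(v)$ whenever $u$ is weakly upper-left of $v$, and
\item $G(u)<G(v)$ for every strictly upper-right pair $(u,v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
A close pair is an incomparable pair, a pair of successive boxes in a row or column, or a strictly upper-right pair.
The filling $F$ orders the first two kinds as in (A1) and the third kind as in (A2).
The remaining instances of (A1) concern two boxes in one row or column, and they follow by transitivity.
\end{proof}

We next recall the filling $F_D^\nearrow$ of \cite[Section 4.2]{CNO}.
Start with $Z_0:=F_D^\downarrow$.
For $i=1,\dots,n$, call an entry $m>i$ of $Z_{i-1}$ \emph{eligible} if
\begin{enumerate}[label={\rm(\roman*)}]
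\item $m$ lies strictly above and to the right of $i$, and
\item each of $i,\dots,m-1$ lies strictly below and weakly to the left of $m$, and is not covered by $m$ in $P_{Z_{i-1}}$.
\end{enumerate}
If no entry is eligible, put $Z_i:=Z_{i-1}$.
Otherwise, take the uppermost eligible entry $m$, and form $Z_i$ by replacing $i,\dots,m-1,m$ with $i+1,\dots,m,i$, respectively.
Finally, put
\[
F_D^\nearrow:=Z_n\qquad\text{and}\qquad F_{D_{\sigma;S}}^\swarrow:=\bigl(F_{D_{S^\rmc;w_0\sigma}}^\nearrow\bigr)^*.
\]

\begin{lemma}\label{lem:algorithm}
We have $F_D^\nearrow=F^+$.
\end{lemma}

\begin{proof}
We show by induction that $Z_i$ places $1,\dots,i$ as $F^+$ does and orders the other boxes as $F$ does.
Assume this for $Z_{i-1}$, and let $R$ be the set of boxes whose entries are at least $i$.

Let $v$ be a source of $R$.
Labeling $v$ next and continuing with arbitrary sources gives an admissible filling.
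So, by (A1), no box of $R$ is weakly upper-left of $v$.
Hence every $u\in R$ with $F(u)<F(v)$ is strictly lower-left of $v$.
Since $v$ is a source, it covers no such $u$.
Thus the entry of $v$ is either $i$ or eligible.
Conversely, the box of $i$ is a source, and by (ii) so is the box of each eligible entry.

We have also just seen that, of any two sources, one is strictly lower-left of the other.
So the source with the largest value of $A$ is the uppermost one.
The passage to $Z_i$ gives this box the label $i$ and keeps the relative order of all other boxes.
\end{proof}

A \emph{standard tableau} on a diagram is a linear extension of its componentwise order.
Let $\ST(D)$ be the set of standard tableaux on $D$, ordered by declaring $T\ble U$ when $\wTL(T)\preceq_L\wTL(U)$.
We write $D^x$ and $T^x$ for the reflections of a diagram and a filling that reverse the order of the rows.

\begin{proposition}\label{prop:diagram}
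Let $D\in\mathfrak{D}_n$ be arbitrary.
\begin{enumerate}[label={\rm(\alph*)}]
\item $\min C_D=\SGL{P_{F_D^\downarrow}}$ and $\max C_D=\SGL{P_{F_D^\nearrow}}$.
\item The map $T\mapsto\SGL{P_{T^x}}$ is a poset isomorphism
\[
\bigl(\{T\in\ST(D^x)\mid T^x\text{ satisfies {\rm(A2)}}\},\ble\bigr)\longrightarrow(C_D,\preceq).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
(a) The set $\Delta(A,F)$ consists of the pairs of boxes in a common column.
By (A1), it is contained in $\Delta(A,G)$ for every admissible $G$, so Theorem~\ref{thm:class} gives the minimum.
The maximum is given by Theorem~\ref{thm:greedy} and Lemma~\ref{lem:algorithm}.

(b) A filling $T$ of $D^x$ is a standard tableau exactly when $T^x$ satisfies (A1).
Moreover $(F_{D^x}^\downarrow)^x=A$, so $\wTL(T)=T^xA^{-1}$.
The assertion is now Theorem~\ref{thm:class} combined with Lemma~\ref{lem:admissible}.
\end{proof}

We can now prove the two theorems on lower and upper descent intervals.

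\begin{theorem}[{\cite[Theorem 4.12]{CNO}}]\label{thm:main}
Let $S\subseteq[n-1]$, $w_0(S)\preceq_L\rho$ and $\sigma\preceq_L w_1(S)$.
Let $C_{S;\rho}$ be the class of $[w_0(S),\rho]_L$, and let $C_{\sigma;S}$ be the class of $[\sigma,w_1(S)]_L$.
\begin{enumerate}[label={\rm(\alph*)},itemsep=0.3em]
\item $\min C_{S;\rho}=[w_0(S),\rho]_L$ and $\max C_{S;\rho}=\SGL{P_{F_{D_{S;\rho}}^\nearrow}}$.
\item $\min C_{\sigma;S}=\SGL{P_{F_{D_{\sigma;S}}^\swarrow}}$ and $\max C_{\sigma;S}=[\sigma,w_1(S)]_L$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:realize}, part (a) is Proposition~\ref{prop:diagram}(a) for $D=D_{S;\rho}$.
By Corollary~\ref{cor:dual}, left multiplication by $w_0$ maps $C_{S^\rmc;w_0\sigma}$ onto $C_{\sigma;S}$ and reverses the order.
Hence (b) follows from (a) and \eqref{eq:star}.
\end{proof}

\begin{theorem}[{\cite[Theorem 4.16]{CNO}}]\label{thm:free}
Keep the notation of Theorem~\ref{thm:main}.
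\begin{enumerate}[label={\rm(\alph*)},itemsep=0.3em]
\item If $D=D_{S;\rho}$ has no strictly upper-right pair, then
\[
\max C_{S;\rho}=\SGL{P_{F_D^\rightarrow}}=[\wLT(T'_D),w_1(\set(\sfr(D)))]_L,
\]
and $T\mapsto\SGL{P_{T^x}}$ is a poset isomorphism $(\ST(D^x),\ble)\to(C_{S;\rho},\preceq)$.
\item Let $E$ be $D_{\sigma;S}$ or any other diagram satisfying \eqref{eq:upper}.
If $E$ has no strictly upper-right pair, then
\[
\min C_{\sigma;S}=\SGL{P_{F_E^\downarrow}}=[w_0(\set(\sfc(E))^\rmc),\wTL(T_E)]_L,
\]
and $T\mapsto\SGL{P_{T^x}}$ is a poset isomorphism $(\ST(E^x),\ble)\to(C_{\sigma;S},\preceq)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $D$ be any diagram without a strictly upper-right pair.
Then (A2) is vacuous, so the isomorphism in Proposition~\ref{prop:diagram}(b) is defined on all of $\ST(D^x)$.
The filling $F_D^\rightarrow$ satisfies (A1), so it is admissible.
If $F_D^\rightarrow$ and $A$ both put $u$ before $v$, then $u$ is weakly upper-left of $v$, and every admissible $G$ also puts $u$ before $v$.
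Thus $\Delta(A,G)\subseteq\Delta(A,F_D^\rightarrow)$, that is, $\max C_D=\SGL{P_{F_D^\rightarrow}}$.

For $D=D_{S;\rho}$, we have $C_D=C_{S;\rho}$, which gives (a).
For $D=E$, the class $C_E$ contains $\SGL{P_{F_E^\rightarrow}}=[\sigma,w_1(S)]_L$.
So $C_E=C_{\sigma;S}$, and Proposition~\ref{prop:diagram} gives (b).
In both cases, the endpoints are read from \eqref{eq:canonical}.
\end{proof}

\begin{example}[{cf. \cite[Example 4.14]{CNO}}]
Let $S=\{2,5\}$, $\rho=231564$ and $D=D_{S;\rho}$.
With dots marking the positions outside $D$, we have
\[
F_D^\downarrow=\begin{array}{cccc}\cdot&\cdot&4&5\\1&2&\cdot&6\\ \cdot&3&\cdot&\cdot\end{array}
\qquad\text{and}\qquad
F_D^\nearrow=\begin{array}{cccc}\cdot&\cdot&3&4\\1&2&\cdot&5\\ \cdot&6&\cdot&\cdot\end{array}.
\]
Name each box by its entry in $F_D^\downarrow$.
There is one strictly upper-right pair, formed by the boxes $2$ and $4$.
So Theorem~\ref{thm:free} does not apply, but Proposition~\ref{prop:diagram} does.
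Conditions (A1) and (A2) say that the boxes $1,2,4,5,6$ are labeled in this order and that box $3$ comes after box $2$.
This leaves four places for box $3$, and $C_{S;\rho}$ is a chain with four elements.
Its maximum $[134652,235641]_L$ is obtained by labeling box $3$ last.
\end{example}

\begin{remark}
Choi--Nam--Oh derive injective hulls and projective covers \cite[Corollary 4.19]{CNO} by combining Theorem~\ref{thm:free} with results of Bardwell--Searles \cite{BS}.
That deduction is already short and applies without change.
\end{remark}

\section{Further avenues}

\begin{enumerate}
\item Theorem~\ref{thm:class} shows that $|C|$ is the number of linear extensions of the partial order generated by $\to$.
Which posets arise in this way?

\item Lemma~\ref{lem:translation} holds in every Coxeter group \cite[Section 3]{LYY}.
The natural substitutes for the close pairs of an interval $I$ are the reflections $\gamma^{-1}s\gamma$, where $\gamma\in I$ and $s$ is a simple reflection.
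Can the type $B$ posets of Kim--Searles \cite{KS} be used to describe these reflections and to obtain an analogue of Proposition~\ref{prop:diagram}?
\end{enumerate}

\begin{thebibliography}{9}

\bibitem{BS}
J.~Bardwell and D.~Searles,
\emph{Weak Bruhat interval modules of finite-type $0$-Hecke algebras and projective covers},
arXiv:2311.10068.

\bibitem{BB}
A.~Bj\"orner and F.~Brenti,
\emph{Combinatorics of Coxeter Groups},
Graduate Texts in Mathematics 231, Springer, 2005.

\bibitem{BW}
A.~Bj\"orner and M.~L. Wachs,
\emph{Permutation statistics and linear extensions of posets},
J. Combin. Theory Ser. A \textbf{58} (1991), 85--114.

\bibitem{CKO}
S.-I. Choi, Y.-H. Kim, and Y.-T. Oh,
\emph{Poset modules of the $0$-Hecke algebras and related quasisymmetric power sum expansions},
arXiv:2308.10456.

\bibitem{CNO}
S.-I. Choi, S.-Y. Nam, and Y.-T. Oh,
\emph{Equivalence classes of lower and upper descent weak Bruhat intervals},
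arXiv:2412.08413.

\bibitem{JKLO}
W.-S. Jung, Y.-H. Kim, S.-Y. Lee, and Y.-T. Oh,
\emph{Weak Bruhat interval modules of the $0$-Hecke algebra},
arXiv:2105.14169.

\bibitem{KLO}
Y.-H. Kim, S.-Y. Lee, and Y.-T. Oh,
\emph{Regular Schur labeled skew shape posets and their $0$-Hecke modules},
Forum Math. Sigma \textbf{12} (2024); arXiv:2310.20571.

\bibitem{KS}
Y.-H. Kim and D.~Searles,
\emph{Poset modules of the $0$-Hecke algebras of type $B$},
arXiv:2601.22926.

\bibitem{LYY}
Y.~Liao, H.~Yang, and H.~Yu,
\emph{Classification of weak Bruhat interval modules of $0$-Hecke algebras},
arXiv:2410.07990.

\end{thebibliography}

\end{document}
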